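\documentclass[pra,a4paper,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Percent-Level Thresholds at High Photon Loss for a\\
Cluster State Computer Made of Quantum Dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove fault-tolerance thresholds for a computer made of non-interacting quantum dots, linear optics and photodetectors. In the error model of Herrera-Mart\'i \emph{et al.}, it tolerates an error probability of $1.7\%$ per component when half of the photons are lost, and of $1\%$ when $92\%$ are lost. As the photon efficiency $\eta$ tends to zero the threshold is at least $0.26\eta$, and no scheme with these elements can keep an encoded qubit above $0.94\eta$. If the spins can be read directly, $1.8\%$ is tolerated at every nonzero efficiency. The scheme uses classical feedback to the dots, and its overhead per cluster qubit is constant but very large.
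\end{abstract}


\maketitle

\section{Introduction}

A charged quantum dot can emit a long string of photons entangled with its spin \cite{LR}, and linear optics can join the strings of different dots \cite{BR}. A quantum computer made in this way needs no interaction between its emitters. Its weak point is that optical gates fail and photons get lost, and any redundancy added against these events gives ordinary errors more places to occur.

Herrera-Mart\'i, Fowler, Jennings and Rudolph \cite{HFJR} used these elements to build the topological cluster state of Raussendorf \emph{et al.} \cite{RHG}. Their simulations gave a threshold of $0.114\%$ for errors alone, and one of $0.053\%$ for loss alone, counted at emission and again at detection. Better lattices \cite{PB} and gates that feed detector clicks back to the dots \cite{SPOQC} have since raised the loss threshold to $8\%$, with thresholds for spin depolarization of a few tenths of a percent \cite{Chan,Blueprint}. Large encoded photonic states tolerate about $20\%$ loss \cite{Bart}, and tree codes reach $50\%$ when there are no other errors \cite{VBR}.

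Still more loss is acceptable if the spins serve as memories \cite{BarKok,DR}. The closest precedents for our work are the schemes of Li \emph{et al.} \cite{LBSB} and of Fujii and Tokunaga \cite{FT}, which use one qubit per emitter and heralded gates. Their error thresholds fall with the success probability of the gate, and are about $0.02\%$ when it is $0.1$. Fujii and Tokunaga suggested that purification could remove this dependence, but derived no threshold for it. Percent-level thresholds over very lossy links are known when each module contains several interacting qubits \cite{NFB}.

Here we show that the interaction is unnecessary. Keeping the components and the error model of \cite{HFJR}, and allowing feedback, we prove a trade-off curve that passes through $1.7\%$ error at $50\%$ loss. At a gate success probability of $0.1$ it lies about eighty times above the thresholds of \cite{LBSB,FT}. We also prove that at high loss it is optimal to within a factor of four.

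Our strategy is that of Knill \cite{Knill}: prepare encoded states by error detection, and correct errors only when those states are measured. For deterministic gates it has led to rigorous thresholds of about $0.1\%$ \cite{AGP,Reich}. Postselected surface codes were analyzed in \cite{Fujii,EWB}, and we borrow path counting from \cite{DKLP,Fujii} and cluster counting from \cite{DKP}. What we add is an optical circuit that prepares any graph state with conditionally independent errors of at most $4.5$ times the component error, whatever the graph and the loss.

Section II collects the known results and optical gates that we need. Section III describes the computer and its error model. Section IV proves the thresholds. No simulation is used.

\section{Review}

\subsection{Fault Tolerance with Cluster States}

The graph state $|G\rangle$ is made by preparing each vertex of $G$ in $|+\rangle$ and applying a CZ gate along each edge. We use three standard facts.

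The first is the threshold theorem for cluster states \cite{ND,AL,RHG}. There is a $\delta_0>0$ such that any circuit with $N$ locations can be simulated reliably by adaptive measurements of $X$, $Y$, $Z$ and $(X\pm Y)/\sqrt2$ on a graph state of degree at most four with $N\,\mathrm{polylog}\,N$ qubits. The condition is that any $k$ given preparations, bonds or measurements are all faulty with probability at most $\delta_0^k$.

The second is distillation with perfect Clifford operations. Independent copies of a Bell pair of fidelity above $1/2$ can be purified to any accuracy by local operations and communication \cite{BDSW}. Independent copies of the $+1$ eigenstate of $(X+Z)/\sqrt2$ with infidelity below $0.141$ can be distilled to any accuracy, and then supply $\pi/8$ gates \cite{BK}.

The third is that there are $[[n,1]]$ CSS codes \cite{CS} whose logical $X$ and $Z$ can be read from single-qubit measurements, with error exponentially small in $n$, when the outcomes are flipped independently with probabilities at most $0.11$. We recall the reason. The binary entropy obeys $h(0.11)<1/2$, so we can fix $r>0.11$ with $h(r)<1/2$. Take a random CSS code with $(n-1)/2$ checks of each type. A pattern of weight at most $rn$ shares its syndrome with another such pattern with probability at most $2^{nh(r)-(n-1)/2}$. Some code therefore works at rate $0.11$ with minimum-weight decoding, ties being counted as failures. A pattern fails when it covers at least half of a nonzero pattern with zero syndrome. Adding flips preserves this property, so the same code works for smaller, unequal rates.

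\subsection{The Machine Gun}

The source of \cite{LR} has two operations. Precession of the spin acts as a Hadamard gate, up to a known Pauli operator. Emission acts as a CNOT gate from the spin to a new photon, $|z\rangle\mapsto|z\rangle|z\rangle$. Detecting the polarization of that photon measures the spin in the $Z$ basis. A lost photon only dephases the spin in the same basis, so this measurement can be repeated until a detector clicks. Throughout the paper, known Pauli operators are tracked classically.

\subsection{Fusion Gates}

A polarizing beam splitter (PBS) with one photon in each input sends one to each output exactly when their polarizations agree. This is the basis of fusion \cite{BR} and of the GHZ analyzer \cite{PZ}.

Let $m=2$, $3$ or $4$ spins emit one photon each. We apply a Hadamard wave plate to each photon, and join the photons in a tree of $m-1$ PBSs. For $m=4$ they meet in two pairs, and one output from each pair goes on to a third PBS. All outputs are detected in the diagonal basis, and the gate succeeds if each of them clicks. If $s=\pm1$ is the product of the outcomes, the photons have been projected on $\langle+|^{\otimes m}+s\langle-|^{\otimes m}$. The spins are then acted on by
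\begin{equation}
1+s\,Z^{\otimes m}.
\end{equation}
We call this a \emph{parity gate}.

Pauli errors on the photons have simple effects. Just after emission, an $X$ flips $s$ and a $Z$ acts as $Z$ on the emitting spin. At the input of a PBS, a $Z$ flips $s$ and an $X$ acts as $Z$ on all the spins that feed that input. At a detector, an error can only flip $s$.

If $m=2$ and the first wave plate is omitted, the projection is on $\langle0|\langle+|+s\langle1|\langle-|$. This multiplies the spin state $|a,b\rangle$ by $s^a(-1)^{ab}$, which is a CZ gate up to a known $Z$. Errors on its photons act as $Z$ errors on the two spins.

Since a photon is a copy of its spin in the $Z$ basis, its polarization after the wave plate is uniformly random. Both gates therefore succeed with probability $2^{1-m}\eta^m$, where $\eta$ is the probability that an emitted photon is detected. This holds for every state of the spins and every pattern of Pauli errors, so conditioning on success does not change the distribution of errors.

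\section{Building up the Cluster}

Each qubit of the final cluster is represented by a \emph{node}, a collection of dots whose number does not depend on the length of the computation. A node is prepared by a fixed circuit, the \emph{filter}, which is repeated until it shows neither loss nor error. Neighboring nodes then try many links, and everything else is done by reading single spins.

\subsection{The Filter}

The filter prepares $|G\rangle$ for any given graph $G$. Each vertex $P$ of $G$ gets a patch of surface code of distance $d$ \cite{DKLP}. Its spins sit at the points $(x,y)$ with $0\le x,y\le2d-2$ and $x+y$ even. There is a $Z$ check at each point with $x$ odd and $y$ even, and an $X$ check at each point with $x$ even and $y$ odd. A check acts on its three or four nearest spins. The product of $X$ along any even row is a logical $X$, and the product of $Z$ along any even column is a logical $Z$.

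Each check is measured by one parity gate. The photons from the north and west spins form one pair, and those from the south and east spins form the other. At a boundary, an unpaired photon goes straight to the last PBS. In a \emph{$Z$ step}, every spin emits one photon for each of its $Z$ checks, serving the check with smaller $x+y$ first. An \emph{$X$ step} does the same for the $X$ checks, between two Hadamard gates on every spin. A \emph{round} is an $X$ step followed by a $Z$ step. Each dot thus fires a redundantly encoded linear cluster, as in \cite{HFJR}.

The filter has four stages.
\begin{enumerate}
\item Prepare all spins in $|0\rangle$, apply a Hadamard gate, and run a $Z$ step.
\item For each edge $PQ$ of $G$, run a round on all patches. End it with CZ gates between every spin $(x,y)$ of $P$ and its mirror image $(y,x)$ in $Q$.
\item Run $d$ more rounds.
\item Keep the corner spin $(0,0)$ of each patch. Measure every other spin with one emission, in the $Z$ basis if $x<y$ and in the $X$ basis if $x\ge y$.
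\end{enumerate}
The last stage reverses the usual injection of a state into the surface code \cite{Lod,Li}.

For even $k$, let $g_P^{(k)}$ be the product of $X$ on row $k$ of $P$ and $Z$ on column $k$ of each neighbor of $P$. The row operator equals $+1$ at the start and commutes with the checks, and stage 2 turns it into $g_P^{(k)}$. Stage 4 measures all factors of $g_P^{(0)}$ except those on corners. The corners are therefore left in $|G\rangle$, up to a known Pauli operator.

The following products of outcomes equal $+1$ in the absence of errors. We call them \emph{cells}, as in the topological cluster state.
\begin{itemize}
\item Two successive outcomes of a check. For an $X$ check with a layer of CZ gates in between, we include the signs $s$ of these gates that act on its spins, and the latest earlier outcome of the mirror-image $Z$ check.
\item The first outcome of an $X$ check.
\item The last outcome of a check together with the stage 4 outcomes of its spins, if all of them were measured in the basis of the check.
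\end{itemize}
The filter accepts if all gates succeed, all photons are detected and all cells equal $+1$. This has positive probability for every $\eta>0$.

\subsection{The Node}

Take a set of \emph{work qubits}, and join every two of them, $u$ and $u'$, by a path through two \emph{switch qubits}. Measuring both switch qubits in the $Z$ basis removes the path. Measuring them in the $X$ basis, with outcomes $a$ and $a'$, leaves a CZ gate up to known $Z$ operators, because
\begin{equation}
\sum_{z,z'}(-1)^{uz+zz'+z'u'+az+a'z'}=2(-1)^{(u+a)(u'+a')}.
\end{equation}
A CZ gate to an unused work qubit, followed by an $X$ measurement, moves a state there and applies a Hadamard gate. Measurements of $X$ and $Z$ on a large enough graph of this kind can thus run any finite adaptive circuit of CZ gates, Hadamard gates, and preparations and measurements in these two bases.

We encode every work and switch qubit in the CSS code of Sec.~II\,A. We also attach unencoded spins, the \emph{leaves}, each to its own work qubit. A leaf and its partner form a Bell pair, so operations on the leaves supply the circuit with inputs. If such an operation fails, the partner is simply never used. Spare leaves are a standard remedy for unreliable gates \cite{DR,LBSB,FT}. Here the encoding prevents the unused ones from adding errors.

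The whole node is a stabilizer state with real amplitudes. Hadamard gates on some spins bring its generators to a form in which each has $X$ or $Y$ on its own spin and only $I$ or $Z$ elsewhere \cite{VDD}, and reality excludes $Y$. The filter can therefore prepare the node up to these Hadamard gates. On an encoded qubit's spin, such a gate exchanges the two readout bases. On a leaf it is equivalent to a Hadamard gate on the partner, which the circuit undoes.

Leaves are used in two ways. To make a \emph{link}, we apply a parity gate to two leaves of adjacent nodes, then a Hadamard gate to each, then a second parity gate. This is a Bell measurement, and it leaves the two partners in a Bell pair. To make an \emph{ancilla}, a leaf emits a photon that is detected along $Y$ or $(X+Z)/\sqrt2$, and the leaf is then measured in the $X$ basis with one more emission. This leaves its partner in the corresponding eigenstate, up to known Hadamard and Pauli gates.

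The circuit inside the node distills the successful ancillas and links. It then prepares the cluster qubit, consumes one Bell pair for each of its bonds, and measures it in the basis that the computation requires.

\subsection{Error Model}

We follow \cite{HFJR}, with a single error probability $p$. Depolarizing noise applies a uniformly random nontrivial Pauli operator with probability $p$, independently at each location. One-qubit noise follows every spin preparation and every Hadamard gate on a spin, and precedes every photon detection. Two-qubit noise follows every emission and precedes every PBS. A four-photon parity gate is thus charged for four emissions, three fusions and four measurements.

Each photon is lost independently with probability $1-\eta$. In the notation of \cite{HFJR}, $p=p_C$ and $\eta=(1-p_L)^2$. As in that paper, there are no dark counts, and routing, wave plates and waiting add no further noise. We return to waiting in Sec.~IV\,D. Unlike that paper, but like \cite{SPOQC,Chan,LBSB,FT}, we let the pulses sent to a dot depend on earlier clicks. Spins are read only through their lossy photons.

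We write
\begin{equation}
\alpha=1-\tfrac43p,\qquad \beta=1-\tfrac{16}{15}p
\end{equation}
for the factors by which one-qubit and two-qubit noise multiply a nontrivial Pauli expectation value.

\section{Error Analysis}

Most of the work lies in the following property of the filter, which we prove in the next two subsections.

\medskip\noindent\textbf{Lemma.}
\emph{Let $p\le0.018$ and $\eta>0$. For every graph $G$ and every $\delta>0$ there is a $d$ such that, given acceptance, the following holds. There are a random variable $\xi$ and random Pauli operators $E_P$ on the corners such that the output is $\prod_PE_P|G\rangle$ except with probability $\delta$. Given $\xi$, the $E_P$ are independent, and each has an $X$ component with probability at most $4.5p$, and likewise a $Z$ component.}

\subsection{Undetected Faults}

Depolarizing noise can be written as a product of independent \emph{faults}, one for each nontrivial Pauli operator \cite{Chao}. Their probabilities $q$ satisfy $(1-2q)^2=\alpha$ for one qubit and $(1-2q)^8=\beta$ for two. We give a fault the weight $w=q/(1-q)\le-\frac12\ln(1-2q)$, and a set of faults the product of their weights. Put
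\begin{equation}
v=-\tfrac1{20}\ln\alpha .
\end{equation}
One-qubit faults weigh at most $5v$. Two-qubit faults weigh at most $v$, since $-\ln\beta\le-\frac45\ln\alpha$. For $p\le0.018$ we have
\begin{equation}\label{v}
v<1/823,\qquad v\le0.0675\,p .
\end{equation}

A location that can flip a given cell does so with 8 of its 15 faults, or with 2 of its 3. The weights of these faults add up to at most $8v$ or $10v$, respectively.

A cell made of two successive outcomes can be flipped by at most 38 two-qubit locations. These are five emissions of each of its spins, its own six PBSs, and the twelve PBSs of the overlapping checks of the other type. It can also be flipped by eight Hadamard gates and eight detections. The total is at most $464v$, and the initial and final cells obey the same bound.

A layer of CZ gates adds four emissions to a $Z$ cell. To an $X$ cell it adds eight emissions, four PBSs and eight detections from the gates, and at most eight emissions, three PBSs and four detections from the mirror check. This is $304v$ more. The weights of all the faults that flip any one cell therefore add up to at most
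\begin{equation}
W=768v<0.94 .
\end{equation}

Call a set of faults \emph{silent} if it leaves every cell unchanged, and call a minimal nonempty silent set a \emph{chain}. Every silent set is a disjoint union of chains. Given acceptance, the set $F$ of faults that occurred is silent, with probability proportional to $w(F)$. For a chain $\gamma$, the map $F\mapsto F\setminus\gamma$ sends silent sets containing $\gamma$ injectively to silent sets. Hence
\begin{equation}\label{peierls}
\Pr(\gamma\subseteq F)\le w(\gamma).
\end{equation}

We count chains by the method of \cite{DKP}. For every nonempty set $S$ of faults,
\begin{equation}\label{count}
A(S)\equiv\sum_{\text{chains }\gamma\supseteq S}\ \prod_{f\in\gamma\setminus S}\frac{w_f}{W}\le1 .
\end{equation}
This follows by downward induction on $|S|$. If $S$ is silent, no chain other than $S$ itself can contain it. Otherwise choose a cell flipped by $S$. Any chain containing $S$ has a further fault $f$ that flips this cell, so $A(S)\le\sum_f(w_f/W)A(S\cup\{f\})\le1$.

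Call a chain \emph{long} if it has at least $d$ faults, and \emph{short} otherwise. Applying (\ref{count}) to single faults gives
\begin{equation}\label{long}
\Pr(F\text{ contains a long chain})\le W^{d-1}\sum_fw_f .
\end{equation}
For fixed $G$ the sum is $O(d^3)$, so this is below $\delta$ for large $d$.

Let the \emph{tail} of a patch consist of its faults in stages 3 and 4, and count stage 4 as part of the last round. We claim that a short chain either lies in one tail or has no effect on the output.

A chain is connected through the cells that its faults share, since a connected component would be silent by itself. Faults that share a cell occur in the same or consecutive rounds, and no cell involves two tails. A short chain with a fault in the last round therefore lies in one tail.

Now consider a short chain with no fault in the last round. The operator $g_P^{(k)}g_P^{(k+2)}$ is the product of the $X$ checks in row $k+1$ of $P$ and their mirror images in the neighbors of $P$. The last round measures these checks correctly, and the product of their outcomes is, up to known signs, a product of cells. So the chain flips either all $d$ operators $g_P^{(k)}$ or none of them.

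A single fault flips at most one of them. Indeed, up to a check, it leaves an error of one of three kinds. The error may be on one spin. It may be on a pair in a parity gate, of which only one spin has even coordinates. Or it may be on two mirror-image spins, with an $X$ component on at most one. In each case only one value of $k$ is affected. A short chain thus flips no $g_P^{(0)}$, which proves the claim.

Let $\xi$ be the part of $F$ outside the tails. Given $\xi$, the tails are independent, and (\ref{peierls}) still holds for a chain inside a tail. From the faults that occurred in the tail of $P$, remove short chains one at a time by a fixed rule until none is left. Let $E_P$ be the error that the removed chains cause on the corner of $P$. The $E_P$ are independent given $\xi$.

What remains of $F$ is silent. Unless it contains a long chain, it is a disjoint union of short chains that lie in no tail, and these have no effect. To finish the proof of the lemma we need only bound the error probability of $E_P$.

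\subsection{Errors on the Corners}

Consider $X$ errors in one tail. To the $Z$ check at $(2i+1,2j)$ we assign vertices $(i,j,t)$. For $t\ge1$ the vertex is the cell that compares the $t$-th last outcome with the one before it. The vertex with $t=0$ is the final cell, which exists when $j\ge i+2$. For $j\le i+1$ we call this vertex \emph{open}. It records whether the last outcome differs from the final value of the check, but it imposes no constraint. We add a left wall at $i=-1$ and a right wall at $i=d-1$.

A fault that affects these vertices is an edge between two of them, or between one of them and a wall. It ends on the left wall exactly when it flips the product of $Z$ on column $0$.

The edges are listed in Table~\ref{edges}. They follow from Sec.~II\,C and from one observation about an emission in a $Z$ step. Four of its faults flip only the photon, and give a wrong outcome. Four flip only the spin. Four flip both, which is the same as flipping the spin before the emission. The directions in the last two rows of the table are fixed by our choices of emission order and pairing. A missing spin at a boundary only removes faults.

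\begin{table*}
\caption{Edges for $X$ errors, with bounds on their total weights in units of $v$. Edges inside the layer $t=0$ are given in the text.}
\label{edges}
\begin{ruledtabular}
\begin{tabular}{lllr}
Change in $(i,j,t)$ & Effect & Contributions & Weight\\
\hline
$\pm(0,0,1)$ & wrong outcome & emissions $4\cdot4$, PBSs $3\cdot8$, detections $4\cdot10$ & 80\\
$\pm(1,0,0)$, $\pm(0,1,0)$ & one spin, between $Z$ steps & emissions $2\cdot4+2\cdot8$, Hadamards $2\cdot10$, PBSs $2\cdot4$ & 52\\
$\pm(1,0,1)$, $\pm(0,1,1)$ & one spin, within a $Z$ step & emissions $2\cdot4$ & 8\\
$\pm(1,1,0)$ & a pair in an $X$ check & first PBSs $2\cdot4$, last PBS $8$ & 16\\
\end{tabular}
\end{ruledtabular}
\end{table*}

In the layer $t=0$ there are no pair edges. The edge of a spin measured in the $Z$ basis weighs at most $(4+8+10)v=22v$, from its last check emission, its readout emission and the detection. The edge of the corner weighs at most $4v$.

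For $Z$ errors we exchange $x$ and $y$. This preserves the order and the pairing, so the same table applies. There are two differences at $t=0$. The open vertices are now those with $j\le i$. Also, a whole $Z$ step follows the last $X$ step. Pair edges are therefore present, and the edge of a spin measured in the $X$ basis weighs at most
\begin{equation}
(4+10+16+8+10+8+10)v=66v .
\end{equation}
The terms are its last $X$ check emission, a Hadamard gate, the emissions and PBSs of the $Z$ step, and the Hadamard gate, emission and detection of its readout. The corner belongs to one $Z$ check and is not read, so its edge weighs at most $(4+10+8+4)v=26v$.

Suppose that a short chain causes an error of the type considered on the corner. Its edges then meet the left wall an odd number of times, and every cell an even number of times. The right wall is $d$ edges away, so the chain contains a path from the left wall, through cells, to an open vertex. By (\ref{count}), the chains containing a given path weigh together no more than the path does. By (\ref{peierls}), the error probability is at most the total weight of these paths.

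Put $\psi_i=7^{-(i+1)}$, so that $\psi=1$ on the left wall. At a cell with $t\ge1$, the edges that lower, preserve and raise $i$ weigh at most $76v$, $280v$ and $76v$. At a cell with $t=0$ the bounds are $82v$, $220v$ and $90v$. By (\ref{v}),
\begin{align}
(76\cdot7+280+76/7)\,v&<823v<1,\nonumber\\
(82\cdot7+220+90/7)\,v&<807v<1 .
\end{align}
The weighted sum of $\psi$ over the neighbors of a cell is thus at most its value at that cell. By induction on their length, the walks through cells from a cell with index $i$ to the left wall have total weight at most $\psi_i$.

It remains to sum over the edge by which a path enters an open vertex. The edges from $t=1$ contribute at most $(80+8+8/7)v\psi_i<90v\psi_i$ for each open vertex with index $i$. There are at most $i+2$ such vertices for $X$ errors and $i+1$ for $Z$ errors. Within $t=0$, pair edges preserve $j-i$ and never join a cell to an open vertex. For each $i$, only one cell in this layer has open neighbors, and it has at most two. Finally, some edges join the wall directly to an open vertex. They are those of the spins $(0,0)$ and $(0,2)$ for $X$ errors, and that of $(0,0)$ for $Z$ errors.

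Since $\sum_{i\ge0}\psi_i=1/6$ and $\sum_{i\ge0}(i+1)\psi_i=7/36$, the two error probabilities are at most
\begin{align}
\left(90\cdot\tfrac{13}{36}+\tfrac{2\cdot22}{6}+4+22\right)v&<66v,\nonumber\\
\left(90\cdot\tfrac{7}{36}+\tfrac{2\cdot66}{6}+26\right)v&<66v .
\end{align}
By (\ref{v}), $66v\le4.5p$. This proves the lemma.

\subsection{Errors in a Node}

To read a spin of an encoded qubit we apply at most one Hadamard gate and make it emit until a photon is detected. If this takes $k$ emissions, the expectation value of the outcome is multiplied by at least $\alpha^2\beta^k$. The number $k$ has probability $\eta(1-\eta)^{k-1}$. Together with the lemma, this shows that given $\xi$ the outcomes are flipped independently with probabilities at most $(1-b)/2$, where
\begin{equation}\label{bias}
b=(1-9p)\,\alpha^2\,\frac{\eta\beta}{1-(1-\eta)\beta}.
\end{equation}
If $b\ge0.78$, these probabilities are at most $0.11$.

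We may sample the readout noise for both bases in advance. For large $n$, a union bound then shows that, except with probability $\delta$, every encoded qubit of the node would be read correctly in either basis. In that case the circuit inside the node is perfect, whatever adaptive choices it makes.

Next we check that its inputs can be distilled for all $p\le0.018$. A leaf is free of error with probability at least $1-9p$. A link involves twelve noisy operations: four emissions, two PBSs, four detections and two Hadamard gates. Its fidelity is at least
\begin{equation}
(1-9p)^2(1-p)^{12}>0.56 .
\end{equation}

An ancilla involves two emissions, two detections and one Hadamard gate. These multiply each Bloch component by at least $\alpha^3\beta^2>0.894$. For the magic state, the component along $(X+Z)/\sqrt2$ is then at least $0.894(1-9p)>0.749$, so the infidelity is below $0.126$.

For the $Y$ eigenstate, the component along $Y$ is at least $0.894(1-18p)>0.6$. The node can measure $Y\otimes Y$, which a CZ gate turns into $X\otimes X$. It can therefore compare many copies and keep one from the majority, which is correct with probability close to one. These states supply phase gates and complete the Clifford group, so both distillation results of Sec.~II\,A are available.

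Given the variables $\xi$, the inputs are independent but need not be identically distributed. The node therefore picks the $l$ copies that it needs at random from $L$ successful ones. This is within $l^2/L$ in total variation of sampling with replacement, which yields independent copies of the average state. A final twirl makes the error of each distilled state stochastic.

We now fix the sizes in order. We choose the distillation circuits, then the number of leaves, then the number of work qubits, then $n$, then $d$, and last the number of times that the filter may be tried. Each choice makes one kind of failure as unlikely as we wish, and does not affect the bounds behind the earlier choices.

In this way every preparation, bond and measurement of the final cluster is faulty with probability at most any given $\epsilon$. Here the failure of a node counts against all its operations, including its bonds. Whether an operation is faulty depends only on the random variables of the one or two nodes that perform it. Each operation shares a node with at most ten others, so any $k$ operations include at least $k/11$ that fail independently. All $k$ are faulty with probability at most $\epsilon^{k/11}$. Taking $\epsilon=\delta_0^{11}$ meets the condition of the threshold theorem.

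\subsection{Thresholds}

We have proved our main result.

\medskip\noindent\textbf{Theorem 1.}
\emph{In the model of Sec.~III\,C, let $p\le0.018$, $\eta>0$ and}
\begin{equation}\label{main}
(1-9p)\left(1-\frac{4p}{3}\right)^2\ge0.78\left(1+\frac{16p}{(15-16p)\eta}\right).
\end{equation}
\emph{Then any circuit with $N$ locations can be simulated reliably with $C\,N\,\mathrm{polylog}\,N$ operations on average, where $C$ depends only on $p$ and $\eta$.}
\medskip

Table~\ref{curve} gives some points of this region. At $p=0.114\%$, where the scheme of \cite{HFJR} tolerates no loss at all, we can lose $99.5\%$ of the photons. Our CZ gate succeeds with probability $0.1$ when $\eta\approx0.45$, and there (\ref{main}) admits $p=1.6\%$. The thresholds of \cite{LBSB} and \cite{FT} at that success probability are about $0.02\%$ and $0.016\%$. Their noise models differ from ours in detail, and both assume that spins can be read without loss.

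\begin{table}
\caption{Error and loss probabilities that are tolerated simultaneously, from Eq.~(\ref{main}).}
\label{curve}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$p$ & $1.8\%$ & $1.7\%$ & $1.5\%$ & $1\%$ & $0.114\%$\\
$1-\eta$ & $16\%$ & $50\%$ & $75\%$ & $92\%$ & $99.5\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Suppose that we too may read spins directly, with one-qubit noise $p$. The last factor of (\ref{bias}) then disappears, and $b>0.798$ for all $p\le0.018$. With direct readout, therefore, \emph{an error probability of $1.8\%$ is tolerated for every $\eta>0$}.

With optical readout, (\ref{main}) admits $p=0.26\eta$ for all small enough $\eta$. This linear decline cannot be avoided. A scheme that computes on encoded qubits must be able to hold a qubit and read it reliably in a basis chosen later. The following version of the no-cloning bound for erasures \cite{BDS} shows when that is impossible.

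\medskip\noindent\textbf{Theorem 2.}
\emph{Let $\eta\le1/2$ and $\frac{15}{16}\frac{\eta}{1+\eta}\le p\le\frac{15}{16}$. Consider any machine made of non-interacting dots, adaptive linear optics and photodetectors, in any joint state with a reference qubit. It is told a basis, $X$ or $Z$, and must predict the outcome of that measurement on the reference. Its two error probabilities obey}
\begin{equation}\label{upper}
(1-2e_X)^2+(1-2e_Z)^2\le1 ,
\end{equation}
\emph{so one of them exceeds $14\%$.}
\medskip

To prove this, recall that equal loss on all modes commutes with linear optics. We may place the loss of the light already in flight at the moment when the basis is announced, and the loss of each later photon just after its emission. The noise of an emission replaces the spin and the photon by the maximally mixed state with probability $\lambda=16p/15$.

Sample these events in advance for all future emissions. Call a spin \emph{blind} if it is replaced no later than the emission of its first surviving photon. Spins are blind independently, with probability
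\begin{equation}
\frac{\lambda}{1-(1-\lambda)(1-\eta)}\ge\frac12 .
\end{equation}
The present state of a blind spin has no influence on any later click. The machine can thus be imitated exactly by someone who receives only the spins that are not blind, together with a fraction $\eta$ of each optical mode.

We can supply two such imitators at once. We give each spin at random to at most one of them, and divide each mode on beam splitters. One imitator follows the strategy for $X$ and the other the strategy for $Z$. Let $\mathbf r$ be the Bloch vector of the reference, conditioned on their two guesses. Then $|1-2e_X|\le\langle|r_x|\rangle$ and $|1-2e_Z|\le\langle|r_z|\rangle$, and (\ref{upper}) follows from $|\mathbf r|\le1$.

Finally, the scaling in Theorem 1 does not depend on waiting being free. Suppose that every idle spin also suffers noise $p$ in each clock step, and that classical processing takes no time. We run the attempts of the filter in parallel and route the photons of an accepted copy, counting the routing loss in $\eta$. We prepare each node a bounded number of cluster layers before it is measured. We also stop each readout after $\lceil5/\eta\rceil$ emissions and guess if there was no click, which lowers $b$ by at most $e^{-5}$.

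Idle steps in the filter then multiply $v$ by a constant. Once the successful leaves are chosen, the number of adaptive stages in a node is independent of $\eta$, so each spin waits for $O(1/\eta)$ steps. The readout errors therefore stay below $0.11$, and the inputs stay distillable, for $p\le c\eta$ with an absolute constant $c>0$. With direct readout the wait is $O(1)$ steps, and the threshold is again independent of $\eta$. The numbers in Table~\ref{curve} apply only to the model of Sec.~III\,C.

\section{Conclusion and Outlook}

Non-interacting quantum dots and linear optics can tolerate percent-level errors together with the loss of most of their photons. Failed fusions do not force the error threshold to zero, however frequent they are. Loss does so only through the readout of the spins, and at small efficiency the best possible threshold lies between $0.26\eta$ and $0.94\eta$.

These are statements about thresholds, and the construction is not a practical design. The filter accepts with a probability exponentially small in its size. The constant $C$ is therefore enormous even without loss, and it grows exponentially with a power of $1/\eta$. Schemes such as \cite{Chan,Blueprint} are far cheaper within their smaller regions of operation. We have also assumed that there are no dark counts and that $\eta$ does not depend on the size of the optical network.

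Assembling a node from separately filtered pieces might reduce the cost considerably. It remains open how much of the region (\ref{main}) can be reached with modest overhead, and how much without any feedback to the dots.

\begin{thebibliography}{99}
\bibitem{LR} N. H. Lindner and T. Rudolph, Phys. Rev. Lett. \textbf{103}, 113602 (2009).
\bibitem{BR} D. E. Browne and T. Rudolph, Phys. Rev. Lett. \textbf{95}, 010501 (2005).
\bibitem{HFJR} D. A. Herrera-Mart\'i, A. G. Fowler, D. Jennings, and T. Rudolph, arXiv:1005.2915 (2010).
\bibitem{RHG} R. Raussendorf, J. Harrington, and K. Goyal, Ann. Phys. \textbf{321}, 2242 (2006); New J. Phys. \textbf{9}, 199 (2007).
\bibitem{PB} S. Paesani and B. J. Brown, Phys. Rev. Lett. \textbf{131}, 120603 (2023).
\bibitem{SPOQC} G. de Gliniasty \emph{et al.}, Quantum \textbf{8}, 1423 (2024).
\bibitem{Chan} M. L. Chan \emph{et al.}, arXiv:2410.06784 (2024).
\bibitem{Blueprint} M. L. Chan, A. A. Capatos, P. Lodahl, A. S. S{\o}rensen, and S. Paesani, arXiv:2507.16152 (2025).
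\bibitem{Bart} S. Bartolucci \emph{et al.}, arXiv:2506.11975 (2025).
\bibitem{VBR} M. Varnava, D. E. Browne, and T. Rudolph, Phys. Rev. Lett. \textbf{97}, 120501 (2006).
\bibitem{BarKok} S. D. Barrett and P. Kok, Phys. Rev. A \textbf{71}, 060310 (2005).
\bibitem{DR} L.-M. Duan and R. Raussendorf, Phys. Rev. Lett. \textbf{95}, 080503 (2005).
\bibitem{LBSB} Y. Li, S. D. Barrett, T. M. Stace, and S. C. Benjamin, Phys. Rev. Lett. \textbf{105}, 250502 (2010).
\bibitem{FT} K. Fujii and Y. Tokunaga, Phys. Rev. Lett. \textbf{105}, 250503 (2010).
\bibitem{NFB} N. H. Nickerson, J. F. Fitzsimons, and S. C. Benjamin, Phys. Rev. X \textbf{4}, 041041 (2014).
\bibitem{Knill} E. Knill, arXiv:quant-ph/0402171 (2004); Nature \textbf{434}, 39 (2005).
\bibitem{AGP} P. Aliferis, D. Gottesman, and J. Preskill, Quantum Inf. Comput. \textbf{8}, 181 (2008).
\bibitem{Reich} B. W. Reichardt, arXiv:quant-ph/0612004 (2006).
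\bibitem{Fujii} K. Fujii, arXiv:1610.03632 (2016).
\bibitem{EWB} L. H. English, D. J. Williamson, and S. D. Bartlett, arXiv:2410.07598 (2024).
\bibitem{DKLP} E. Dennis, A. Kitaev, A. Landahl, and J. Preskill, J. Math. Phys. \textbf{43}, 4452 (2002).
\bibitem{DKP} I. Dumer, A. A. Kovalev, and L. P. Pryadko, Phys. Rev. Lett. \textbf{115}, 050502 (2015).
\bibitem{ND} M. A. Nielsen and C. M. Dawson, Phys. Rev. A \textbf{71}, 042323 (2005).
\bibitem{AL} P. Aliferis and D. W. Leung, Phys. Rev. A \textbf{73}, 032308 (2006).
\bibitem{BDSW} C. H. Bennett, D. P. DiVincenzo, J. A. Smolin, and W. K. Wootters, Phys. Rev. A \textbf{54}, 3824 (1996).
\bibitem{BK} S. Bravyi and A. Kitaev, Phys. Rev. A \textbf{71}, 022316 (2005).
\bibitem{CS} A. R. Calderbank and P. W. Shor, Phys. Rev. A \textbf{54}, 1098 (1996).
\bibitem{PZ} J.-W. Pan and A. Zeilinger, Phys. Rev. A \textbf{57}, 2208 (1998).
\bibitem{Lod} J. {\L}odyga, P. Mazurek, A. Grudka, and M. Horodecki, Sci. Rep. \textbf{5}, 8975 (2015).
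\bibitem{Li} Y. Li, New J. Phys. \textbf{17}, 023037 (2015).
\bibitem{VDD} M. Van den Nest, J. Dehaene, and B. De Moor, Phys. Rev. A \textbf{69}, 022316 (2004).
\bibitem{Chao} R. Chao, M. E. Beverland, N. Delfosse, and J. Haah, Quantum \textbf{4}, 352 (2020).
\bibitem{BDS} C. H. Bennett, D. P. DiVincenzo, and J. A. Smolin, Phys. Rev. Lett. \textbf{78}, 3217 (1997).
\end{thebibliography}

\end{document}
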